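\documentclass[aps,prd,preprint,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mx}{M_{\rm max}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Discrete symmetries and the largest lepton number violation in electroweak natural type-I seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetry which cancels the type-I seesaw contribution to neutrino masses exactly is known to force the fermion singlets either to form Dirac pairs or to decouple. We determine what remains of this result when the cancellation holds only to a relative accuracy $\delta$, as nonzero neutrino masses require. For any number $n\ge2$ of singlets and any symmetry group, we prove that the Yukawa couplings and the singlet masses lie within relative distances $4\delta^{1/(n-1)}$ and $8\delta^{1/(n-1)}$ of a lepton number conserving theory. If the Yukawa matrix has $k$ large singular values, the exponent becomes $1/(n-2k+1)$. All these exponents are optimal. They are attained in models with a broken discrete symmetry, where a breaking of a few percent can give the observed neutrino mass scale with ${\cal O}(1)$ Yukawa couplings and TeV scale singlets. We also show that unsuppressed lepton number violation in the coherent decays of singlets with mass $M$ and width $\Gamma$ requires $\delta\gtrsim(\Gamma/M)^{n-2k+1}$, and that the same models reach this threshold.
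\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
In the type-I seesaw mechanism \cite{seesaw}, the neutrinos of the Standard Model (SM) obtain their masses from the exchange of heavy Majorana fermion singlets. These singlets also correct the Higgs mass parameter. If their Yukawa couplings are of order one, a natural electroweak scale allows them to weigh at most a few TeV \cite{Vissani,Clarke}. Their contributions to the neutrino mass matrix must then cancel to about one part in $10^{11}$, which calls for a symmetry.

The case of exact cancellation is well understood. Kersten and Smirnov related it to lepton number conservation for up to three singlets \cite{KS}. Chattopadhyay and Patel obtained it from discrete symmetries, and showed that two of three singlets are then degenerate while the third decouples \cite{CP}. Moffat, Pascoli and Weiland treated an arbitrary number of singlets. Barring tuned cancellations, they found that massless neutrinos are equivalent to a conserved lepton number \cite{MPW}.

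Neutrinos are massive, however, and a statement about the exact limit does not say how close a realistic theory must be to it. For an isolated pair of singlets with large couplings, the mass splitting is bounded linearly by the neutrino mass, and lepton number violation (LNV) at colliders is strongly suppressed \cite{KS,IMP,DKK,FMN}; see \cite{AHO,OP} for recent collider studies. Drewes, Klari\'c and Klose pointed out that this reasoning can fail when more than two singlets are nearly degenerate. They gave an example with three singlets in which the neutrino mass is quadratic in the splitting \cite{DKK}. Higher powers of small ratios occur in the multiple and clockwork seesaws \cite{XZ,HTT,PS}. To our knowledge, no bound is known which covers all these cases.

In this paper we find such a bound and show that its exponent is the best possible. Let $\delta$ be the relative accuracy of the cancellation, defined in eq.~(\ref{delta}) below. We show that every seesaw with $n$ singlets lies within a distance of order $\delta^{1/(n-1)}$ of a lepton number conserving one. The numerical constants are explicit and do not depend on $n$, on the spectrum or on the symmetry group. The conclusions of \cite{CP,MPW} are the case $\delta=0$. We then construct discrete symmetries, broken by a parameter $\epsilon$, for which the neutrino masses are of order $\epsilon^{n-1}$ at every loop order. All $n$ singlets are nevertheless split at order $\epsilon$, and none of them decouples. Finally, we determine how the threshold for unsuppressed LNV in singlet decays scales for every $n$.

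We define $\delta$ and relate it to symmetries and to neutrino masses in section \ref{sec:natural}. The general bound is derived in section \ref{sec:bound}. Section \ref{sec:models} introduces the models, and section \ref{sec:breaking} shows that their breaking saturates the bound. Singlet decays are treated in section \ref{sec:lnv}, and section \ref{sec:summary} contains a summary. Two supporting derivations are given in the appendices.

\section{Electroweak naturalness and the accuracy of seesaw cancellation}
\label{sec:natural}
We add $n\ge2$ fermion singlets to the SM, with
\be\label{L}
-{\cal L}_N=Y_{i\alpha}\,\overline{L}_iN_\alpha\tilde\phi+\frac12M_{\alpha\beta}\,\overline{N^c_\alpha}N_\beta+{\rm h.c.}
\ee
Here $Y\neq0$ is a $3\times n$ matrix with singular values $\sigma_1\ge\sigma_2\ge\sigma_3$, and $M$ is symmetric and invertible. In the mass basis $M={\rm Diag}(M_1,\dots,M_n)$ with $M_\alpha>0$. We denote the columns of $Y$ in this basis by $Y_\alpha$ and the largest mass by $\Mx$. Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm and a star means complex conjugation.

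With $v=174$ GeV, the tree level neutrino mass matrix and the correction to the Higgs mass parameter are \cite{Vissani}
\be
M_\nu=-v^2\,YM^{-1}Y^T,\qquad |\Delta\mu^2|\approx\frac1{4\pi^2}\sum_\alpha|Y_\alpha|^2M_\alpha^2 .
\ee
For comparable singlet masses and no cancellation, the neutrino masses would be of order
\be
m_0=v^2\sigma_1^2/\Mx .
\ee
The choice $\sigma_1=1$ and $\Mx=5$ TeV keeps $|\Delta\mu^2|$ at about a TeV$^2$ but gives $m_0\approx6$ GeV.

A small $YM^{-1}Y^T$ is not sufficient, because loops weight the singlets with other functions of their masses. We therefore consider the matrices
\be\label{Cj}
C_j=Y(M^\dagger M)^{(j+1)/2}M^{-1}Y^T=\sum_\alpha M_\alpha^{\,j}\,Y_\alpha Y_\alpha^T ,
\ee
which do not depend on the singlet basis, and define
\be\label{delta}
\delta=\max_{0\le j\le n-1}\frac{\|C_j\|}{\sigma_1^2\,\Mx^{\,j}} .
\ee
Two independent arguments show that $\delta$ measures the accuracy of a natural cancellation.

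First, a symmetry cannot suppress the neutrino masses without suppressing $\delta$. Let a group $G$, discrete or continuous, act on $L$ and $N$ by unitary matrices $S_L$ and $S_N$, and linearly on a set of breaking parameters $\epsilon$. Let $Y$ and $M$ be real analytic in $\epsilon$, with $Y(0)\ne0$ and $M(0)$ invertible. Invariance of eq.~(\ref{L}) means
\be
Y(g\epsilon)=S_LY(\epsilon)S_N^\dagger,\qquad M(g\epsilon)=S_N^*M(\epsilon)S_N^\dagger .
\ee
The $C_j$ are then real analytic near $\epsilon=0$, and
\be\label{cov}
C_j(g\epsilon)=S_L\,C_j(\epsilon)\,S_L^T .
\ee
This is also the transformation law of $M_\nu$. The group forbids neutrino masses below order $p$ precisely when no nonzero symmetric matrix polynomial of degree less than $p$ in $\epsilon,\epsilon^*$ obeys eq.~(\ref{cov}). Each homogeneous term in the Taylor series of $C_j$ does obey it. Hence
\be\label{symdelta}
\delta={\cal O}(|\epsilon|^p).
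\ee
In particular, an unbroken symmetry which forbids $M_\nu$, such as those of \cite{CP}, gives $\delta=0$.

The second argument assumes no symmetry. Following \cite{MPW}, we regard a cancellation as untuned if it survives a change of the overall mass scale. Let $M_\nu(s)$ be the sum of the tree level and one-loop masses at order $Y^2$, evaluated with $M$ replaced by $sM$. We prove in Appendix \ref{app:loop} that
\be\label{equiv}
K^{-1}\,\delta\ \le\ \max_{1\le s\le2}\frac{\|M_\nu(s)\|}{m_0}\ \le\ K\,\delta .
\ee
The constant $K$ depends on $n$ and on the interval in which the masses are allowed to lie. It does not depend on $Y$ or on the mass splittings. Up to this constant, electroweak naturalness with ${\cal O}(1)$ couplings requires $\delta\sim10^{-11}$.

Textures which cancel only the tree level mass need not have a small $\delta$. For example, take $n=2$, let only $N_1$ couple to the leptons and set $M_{22}=0$. This texture has recently been proposed as a source of large LNV \cite{HIRS}. It has $YM^{-1}Y^T=0$, but $C_1=YM^\dagger Y^T$ gives $\delta\ge|M_{11}|/\Mx$, in line with the known one-loop mass of this model \cite{DP}.

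\section{Broken symmetries and the distance from lepton number conservation}
\label{sec:bound}
We now find the structure which a given $\delta$ imposes on $Y$ and $M$. Choose any $k\in\{1,2,3\}$ with $2k\le n$ and $\sigma_k>0$, and let
\be\label{t}
t=\left(\frac{\sigma_1^2}{\sigma_k^2}\,\delta\right)^{1/(n-2k+1)} .
\ee
The choice $k=1$ is always available and gives $t=\delta^{1/(n-1)}$. Working in the mass basis, we shall construct an orthogonal projector $\Pi$ on $\mathbb C^n$ such that
\be\label{Pi}
\Pi^*\Pi=0,\qquad \|Y(1-\Pi)\|\le4t\,\sigma_1,\qquad \|[M,\Pi]\|\le4t\,\Mx .
\ee
Its range will consist of the singlets with lepton number $+1$.

For $t\ge1/4$ one can take $\Pi=0$, so let $0<t<1/4$. The construction uses $\delta$ only as an upper bound. The case $t=0$ therefore follows by running it with $t\to0$ and taking a convergent subsequence of projectors. We rescale $Y$ so that $\sigma_1=1$, and put $X=M/\Mx$, which is real and symmetric with $0<X\le1$.

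Consider the sets
\be
{\cal K}_l=\Big\{\sum_{j=0}^lX^jY^\dagger c_j\ :\ c_j\in\mathbb C^3,\ \sum_j|c_j|\le1\Big\}.
\ee
They are convex and invariant under multiplication by phases. Both ${\cal K}_l$ and $X{\cal K}_l$ lie in ${\cal K}_{l+1}$. The definition of $\delta$ gives
\be\label{pair}
|x^Tx'|\le\delta\qquad{\rm for}\quad x\in{\cal K}_l,\quad x'\in{\cal K}_{l'},\quad l+l'\le n-1 .
\ee

We first build a nearly invariant subspace by a Gram--Schmidt procedure of Lanczos type, in which short vectors are discarded. At stage $l$ we have a subspace $V$ of dimension $m=k+l$, with projector $\Pi_V$, such that
\be\label{ind}
u\in\lambda_l\,{\cal K}_l\quad\hbox{for all $u\in V$ with $|u|\le1$},\qquad \lambda_l=\frac1{\sigma_kt^{\,l}}\ge1 .
\ee
At $l=0$ this holds for the span of the $k$ leading left singular vectors of $Y^\dagger$. By a \emph{residual} of $V$ we mean a vector $r=(1-\Pi_V)b$, where either $b=Y^\dagger c$ with $|c|\le1$, or $b=Xu$ with $u\in V$ and $|u|\le1$. In both cases $|b|\le1$ and $b\in\lambda_l{\cal K}_{l+1}$. Applying eq.~(\ref{ind}) to $\Pi_Vb$, we obtain
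\be\label{res}
r\in2\lambda_l\,{\cal K}_{l+1}.
\ee
If $m<\lfloor n/2\rfloor$ and some residual has $|r|>3t$, we add $r$ to $V$. A unit vector of the enlarged space has the form $a_1u+a_2r/|r|$, where $u\in V$ is a unit vector and $|a_1|^2+|a_2|^2=1$. It belongs to $\lambda_{l+1}{\cal K}_{l+1}$, because
\be
|a_1|+\frac{2|a_2|}{3t}\le\sqrt{1+\frac4{9t^2}}\le\frac1t .
\ee
Thus eq.~(\ref{ind}) holds at the next stage. The procedure stops when all residuals satisfy $|r|\le3t$, or when $m=\lfloor n/2\rfloor$.

At the last stage $2l\le n-2k$. For unit vectors $u,u'\in V$, eqs.~(\ref{pair}) and (\ref{ind}) then give
\be\label{eta}
|u^Tu'|\le\lambda_l^2\,\delta\le\eta,\qquad \eta\equiv t^{\,n-2m+1}\le t .
\ee
By the Takagi factorization \cite{HJ}, $V$ has an orthonormal basis with $u_a^Tu_b=\eta_a\delta_{ab}$ and $0\le\eta_a\le\eta$. The $2m$ real vectors ${\rm Re}\,u_a$ and ${\rm Im}\,u_a$ are then mutually orthogonal, with squared lengths $(1\pm\eta_a)/2$. Let $e_a$ and $f_a$ be the corresponding unit vectors, let $E$ be their complex span, and put $w_a=(e_a+if_a)/\sqrt2$. Then
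\be\label{uw}
u_a=\cos\theta_a\,w_a+\sin\theta_a\,w_a^*,\qquad \sin2\theta_a=\eta_a,\qquad 0\le\theta_a<\pi/4 .
\ee

Next we show that all residuals satisfy $|r|\le3t$ even if the procedure stopped at $m=\lfloor n/2\rfloor$. Write $r=r_1+r_2$ with $r_1\in E$ and $r_2\perp E$. Since $r_1\perp V$, it is a combination of the orthonormal vectors $u_a'=-\sin\theta_a\,w_a+\cos\theta_a\,w_a^*$. These satisfy $u_a^Tu_b'=\sqrt{1-\eta_a^2}\,\delta_{ab}$, while $u_a^Tr_2=0$. As $2l+1\le n-1$, eqs.~(\ref{pair})--(\ref{res}) give $|u^Tr|\le2\eta$ for every unit vector $u\in V$. It follows that
\be
|r_1|\le\frac{2\eta}{\sqrt{1-\eta^2}}\le3\eta .
\ee
For even $n$ we have $E=\mathbb C^n$ and $\eta=t$, so $|r|\le3t$. For odd $n$ we have $\eta=t^2$, and $E^\perp$ is spanned by a single real vector, so that $|r_2|^2=|r_2^Tr_2|$. In this case $2l+2\le n-1$, and eqs.~(\ref{pair}) and (\ref{res}) give $|r^Tr|\le4\eta$. Using $r^Tr=r_1^Tr_1+r_2^Tr_2$, we find
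\be
|r|^2\le4\eta+2|r_1|^2\le4t^2+18t^4\le9t^2 .
\ee
Hence in all cases $\|Y(1-\Pi_V)\|\le3t$ and $\|[X,\Pi_V]\|=\|(1-\Pi_V)X\Pi_V\|\le3t$.

We now take $\Pi=\sum_aw_aw_a^\dagger$. It obeys $\Pi^*\Pi=0$ since $w_a^Tw_b=0$. Equation (\ref{uw}) gives $\|\Pi-\Pi_V\|=\max_a\sin\theta_a\le t$. Because $\|X-\frac12\|\le\frac12$, we also have $\|[X,\Pi-\Pi_V]\|\le t$. This proves eq.~(\ref{Pi}).

With $\Pi_0=1-\Pi-\Pi^*$, define
\be
Y'=Y\Pi,\qquad M'=\Pi M\Pi+\Pi^*M\Pi^*+\Pi_0M\Pi_0,\qquad Q=\Pi-\Pi^* .
\ee
The matrix $M'$ is real, symmetric and positive. The matrix $e^{i\gamma Q}$ is real orthogonal, commutes with $M'$ and satisfies $Y'e^{i\gamma Q}=e^{i\gamma}Y'$. So $(Y',M')$ conserves lepton number exactly, with $Q$ as the charge of the singlets. The difference $M-M'$ is the sum of $\Pi M(1-\Pi)+{\rm h.c.}$ and $\Pi^*M\Pi_0+{\rm h.c.}$, and each of these has norm at most $\|[M,\Pi]\|$. We arrive at our main result.

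\emph{For every type-I seesaw $(Y,M)$ with $n\ge2$ massive singlets there is an exactly lepton number conserving seesaw $(Y',M')$ such that}
\be\label{main}
\|Y-Y'\|\le4t\,\|Y\|,\qquad \|M-M'\|\le8t\,\|M\|,
\ee
\emph{where $t$ is given by eq.~(\ref{t}) for any $k$ with $2k\le n$ and $\sigma_k>0$.}

Each eigenvector of $M'$ in the range of $\Pi$ is degenerate with its complex conjugate, and the two form a Dirac fermion. The states in the range of $\Pi_0$ have no Yukawa couplings in the primed theory. By Weyl's inequality \cite{HJ}, the ordered masses of the original theory differ from those of $M'$ by at most $8t\Mx$.

Let us compare this with earlier work. For $\delta=0$, eq.~(\ref{main}) says that lepton number is conserved. This is the conclusion of \cite{MPW}, reached through eq.~(\ref{equiv}) without requiring the tree level and one-loop masses to vanish separately. For $n=3$ the projector $\Pi$ then has rank one, which gives the degenerate pair and the decoupled singlet of \cite{CP}. For $n=3$ and $\delta\sim10^{-12}$ one has $t\sim10^{-6}$, the size of the largest perturbations found numerically in \cite{CP}. For $n=2k$, as in the usual inverse seesaw, the bound is linear in $\delta$.

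Suppose that the masses fall into groups separated by gaps of order $\Mx$. One can then apply eq.~(\ref{newton}) to $x^j$ times a smooth function which equals one on a chosen group and zero on the others. This shows that the contribution of each group to $C_j$ is separately ${\cal O}(\delta\,\sigma_1^2\Mx^{\,j})$. Up to a constant, eq.~(\ref{main}) therefore holds for each group with couplings of order $\sigma_1$, with $n$ replaced by the size of the group. An isolated pair obeys the familiar linear bound, and larger deviations need several singlets of nearly equal mass. Discrete symmetries can provide them.

\section{Models based on discrete symmetries}
\label{sec:models}
We need a symmetry with two properties. It must give a common mass to all the singlets, and it must contain a cyclic subgroup whose breaking reaches the neutrino masses only at order $n-1$. Let $\omega=e^{i\pi/(n-1)}$ and consider the transformation
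\be\label{g}
g:\qquad (L_j,e_{Rj})\to i\,(L_j,e_{Rj}),\qquad N_a\to i\,\omega^{1-a}N_a,\qquad a=1,\dots,n .
\ee
Since $\omega^{n-1}=-1$, it leaves invariant
\be\label{L0}
-{\cal L}_0=y_i\,\overline L_iN_1\tilde\phi+\frac12M_0\sum_{a,b}\Omega_{ab}\,\overline{N^c_a}N_b+{\rm h.c.},\qquad \Omega_{ab}=\delta_{a+b,\,n+1}.
\ee
We embed $g$ in a flavour group $G_f=G_N\times Z_4$, where $Z_4$ acts on the SM leptons and $G_N$ acts on the singlets. The group $G_N$ is chosen so that $\Omega$ is its only invariant mass matrix. The Yukawa coupling breaks $G_f$ explicitly and leaves $g$ as a residual symmetry. The analogous pattern with a continuous SO(3) symmetry of the singlet masses was used in \cite{PU}.

The equality of the masses in eq.~(\ref{L0}) is technically natural. The fields $N_2,\dots,N_{n-1}$ are free, so only the entry $M_{1n}$ is renormalized. It shifts by an amount of order $|y|^2M_0/16\pi^2$ times a logarithm, which is comparable to the decay width.

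\subsection{An $S_4$ model}
For $n=3$ we take $G_N=S_4$, acting on $(N_x,N_y,N_z)$ as the rotation group of the cube. In terms of $N_{1,3}=(N_x\pm iN_y)/\sqrt2$ and $N_2=N_z$, its only quadratic invariant is
\be
N_x^2+N_y^2+N_z^2=2N_1N_3+N_2^2 .
\ee
A quarter turn about the $z$ axis acts as ${\rm Diag}(i,1,-i)$, which is the singlet part of eq.~(\ref{g}). The residual symmetry is $Z_4$.

The models of \cite{CP} have a residual $Z_3$ instead. Under $Z_3$ the neutrino mass operator has charge $2\equiv-1$, so it is allowed at first order in the breaking. Under $Z_4$ it needs two insertions of a parameter with unit charge.

\subsection{Models with more singlets}
For even $n$ we group the fields into pairs $(N_a,N_{n+1-a})$. Let $G_N$ be generated by the permutations of the pairs, the exchange of the two members of a pair, and the rotations
\be
(N_a,N_{n+1-a})\to(\omega^{1/2}N_a,\ \omega^{-1/2}N_{n+1-a})
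\ee
of any single pair. This group is finite, being the wreath product of a dihedral group with $S_{n/2}$. It contains the singlet part of $g$, since $i=\omega^{(n-1)/2}$. The rotations forbid every mass term except $N_aN_{n+1-a}$, and the permutations make the remaining coefficients equal. The mass matrix is therefore $M_0\Omega$.

For odd $n\ge5$ we keep the discrete residual symmetry (\ref{g}) but take for $G_N$ the continuous group O($n$) which preserves $\Omega$. The results below hold for all $n$.

\section{Breaking of the residual symmetry \& neutrino masses}
\label{sec:breaking}
We break $g$ by a small parameter which transforms as $\epsilon\to\omega\epsilon$. As in the Froggatt--Nielsen mechanism \cite{FN}, we include all allowed terms with coefficients of order one. After the phase of $\epsilon$ is absorbed in these coefficients,
\be\label{texture}
Y_{ia}=\hat y_{ia}\,\epsilon^{a-1},\qquad M_{ab}=M_0\,c_{ab}\,\epsilon^{|a+b-n-1|},
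\ee
where $\hat y_{i1}=y_i$ and $c_{a,n+1-a}=1$ up to ${\cal O}(\epsilon^2)$.

Every operator of SM fields which violates lepton number by two units is odd under $g$. Its coefficient needs at least $n-1$ powers of $\epsilon$ or $\epsilon^*$. All the singlets are massive at $\epsilon=0$, so these coefficients can be expanded in $\epsilon$ at each loop order. The neutrino masses and the amplitude for neutrinoless double beta decay are thus ${\cal O}(\epsilon^{n-1})$ to all orders in perturbation theory. By eq.~(\ref{symdelta}), so is $\delta$.

The leading term is found by rescaling with $D={\rm Diag}(1,\epsilon,\dots,\epsilon^{n-1})$. We have $Y=\hat yD$ and $D^{-1}MD^{-1}=M_0\epsilon^{1-n}[\hat c+{\cal O}(\epsilon^2)]$. Here $\hat c_{ab}=c_{ab}$ for $a+b\ge n+1$ and $\hat c_{ab}=0$ otherwise, so that $\hat c$ is invertible. At tree level,
\be\label{Mnu}
M_\nu=-\frac{v^2}{M_0}\,\epsilon^{n-1}\left[\hat y\,\hat c^{-1}\hat y^T+{\cal O}(\epsilon^2)\right].
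\ee
An invertible complex symmetric matrix is congruent to the identity, and $\hat y$ is arbitrary. For $n\ge3$ the bracket can therefore be any symmetric $3\times3$ matrix. All its entries arise at the same order in $\epsilon$, so the observed masses and large mixing angles are accommodated without a further small parameter.

The singlets behave differently. From eq.~(\ref{texture}), $(M^\dagger M)^{1/2}=M_0[1+\epsilon A+{\cal O}(\epsilon^2)]$, where $A$ is Hermitian and tridiagonal, with zero diagonal and
\be
A_{a,a+1}=\tfrac12\left(c_{n+1-a,\,a+1}+c^*_{a,\,n-a}\right).
\ee
Generically none of these entries vanishes. An eigenvector of $A$ is then determined recursively by its first component. Hence this component is nonzero and the spectrum is simple. All $n$ singlets are split at first order in $\epsilon$, and each of them couples to the leptons at order $\epsilon^0$. In the $S_4$ model the masses are $M_0$ and $M_0(1\pm\epsilon|c_{23}+c_{12}^*|/\sqrt2)$, and the three states carry fractions $\frac12,\frac14,\frac14$ of $|y|^2$. This gives a symmetry origin to the example with three singlets in \cite{DKK}.

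One member of the family can be solved exactly. Let $|a\rangle$ be the basis vectors and $T=\sum_{a=1}^{n-1}|a\rangle\langle a+1|$. For $0<\epsilon<1/2$, take
\be\label{chain}
Y=y\,\langle1|,\qquad M=\Omega h,\qquad h=M_0\left[1+\epsilon\,(T+T^T)\right].
\ee
The eigenvalues and eigenvectors of $h$ are
\be\label{spectrum}
M_\alpha=M_0\Big(1+2\epsilon\cos\frac{\alpha\pi}{n+1}\Big),\qquad \psi_\alpha(a)=\sqrt{\frac2{n+1}}\,\sin\frac{a\alpha\pi}{n+1},
\ee
and $\Omega\psi_\alpha=(-1)^{\alpha+1}\psi_\alpha$. Let $U$ have columns $\psi_\alpha$ for odd $\alpha$ and $i\psi_\alpha$ for even $\alpha$. Then $U^*=\Omega U$, and $U^TMU=U^\dagger hU={\rm Diag}(M_\alpha)$. For any function $f$,
\be\label{exact}
\sum_\alpha f(M_\alpha)\,Y_\alpha Y_\alpha^T=\langle1|f(h)|n\rangle\,yy^T=(\epsilon M_0)^{n-1}f[M_1,\dots,M_n]\,yy^T ,
\ee
where $f[\dots]$ is the divided difference. To obtain the last form, replace $f$ by its interpolating polynomial of degree at most $n-1$, and note that $\langle1|h^j|n\rangle=0$ for $j<n-1$. In particular, the nonzero tree level neutrino mass and the parameter $\delta$ are
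\be\label{mchain}
m_\nu=\frac{v^2|y|^2(\epsilon M_0)^{n-1}}{M_1\cdots M_n}\simeq m_0\,\epsilon^{n-1},\qquad \delta=\Big(\frac{\epsilon M_0}{\Mx}\Big)^{n-1}.
\ee

This solution shows that the exponent in eq.~(\ref{t}) cannot be increased. For $k=1$ it has $t\simeq\epsilon$. For $k=2,3$ we use eq.~(\ref{chain}) with $n-2k+2$ singlets and add $k-1$ Dirac pairs of mass $M_0(1+3\epsilon)$. We couple these pairs with strength $|y|$ to lepton combinations orthogonal to $y$ and to each other. They do not contribute to the $C_j$, and $\sigma_k=\sigma_1$, so $t$ is again of order $\epsilon$.

Suppose that a lepton number conserving theory $(Y',M')$, with any complex symmetric $M'$, lay at relative distance $o(\epsilon)$ along a sequence $\epsilon\to0$. The masses (\ref{spectrum}) are isolated by gaps of order $\epsilon M_0$. The corresponding eigenvalues of $M'^\dagger M'$ would be simple, and their eigenvectors would approach those of $M^\dagger M$. A conserved lepton number commutes with $M'^\dagger M'$, so each of these states has a definite charge. This charge must vanish because the state has a Majorana mass, and the state then cannot couple to $L$. But its coupling tends to $|y|\psi_\alpha(1)\neq0$, which is a contradiction. \emph{The exponent $1/(n-2k+1)$ is therefore optimal for every allowed $n$ and $k$.}

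Equation (\ref{chain}) describes a chain, and the use of a chain to suppress Majorana neutrino masses is due to \cite{XZ,HTT,PS}. It was also noted in \cite{HTT} that the states of a clockwork chain can give same sign dileptons when the Majorana mass at its end is large. What eq.~(\ref{main}) adds is that no other arrangement of $n$ singlets can achieve a higher power.

\section{Lepton number violation in singlet decays}
\label{sec:lnv}
We now consider narrow and nearly degenerate singlets which are produced on shell and evolve coherently. In the Weisskopf--Wigner approximation their evolution in proper time is given, in the mass basis, by
\be
{\cal U}(\tau)=e^{-(iH+\Gamma/2)\tau},\qquad H=M+\xi\,\Gamma,\qquad \Gamma=\Gamma_++\Gamma_-,
\ee
where $\Gamma_+=\kappa Y^\dagger Y$ and $\Gamma_-=\Gamma_+^*$ describe decays into final states of opposite lepton number. For $\Mx\gg v$ one has $\kappa=\Mx/16\pi$. The real number $\xi$ accounts for the dispersive self-energy and the mass shift from electroweak symmetry breaking, both at order $Y^2$.

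Let $\Gamma_0=\Tr\,\Gamma_+$. Production summed over lepton flavours prepares the density matrix $\Gamma_+/\Gamma_0$; the conjugate process is obtained by $Y\to Y^*$. The probability that the decay violates lepton number is
\be
P_{\rm LNV}=\frac{\Tr(\Gamma_-\rho)}{\Gamma_0},\qquad \rho=\int_0^\infty d\tau\ {\cal U}\,\Gamma_+\,{\cal U}^\dagger .
\ee
The ratio of same sign to opposite sign dileptons is $R_{\ell\ell}=P_{\rm LNV}/(1-P_{\rm LNV})$.

Some combinations of singlets can be very long lived, so one cannot simply expand in the ratio of splittings to widths. We use instead the identity $d({\cal UU}^\dagger)/d\tau=-{\cal U}\Gamma{\cal U}^\dagger$, which gives $0\le\rho\le1$. The trace of ${\cal U}\Gamma_+{\cal U}^\dagger$ is integrable and non-increasing, so this matrix vanishes as $\tau\to\infty$. Integrating its derivative, we find
\be\label{lyap}
i[H,\rho]+\tfrac12\{\Gamma,\rho\}=\Gamma_+ .
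\ee
We multiply by $\Pi^\perp=1-\Pi$, with $\Pi$ from eq.~(\ref{Pi}), and take the trace. Since a commutator is traceless, the result can be written as
\be\label{balance}
\Tr(\Gamma_-\rho)={\rm Re}\,\Tr\big[(1-\rho)\Gamma_+\Pi^\perp\big]+{\rm Re}\,\Tr\big[\rho\,\Gamma_-\Pi\big]+i\,\Tr\big[(\rho-\tfrac12)[\Pi,H]\big].
\ee
Let $\|\cdot\|_1$ and $\|\cdot\|_F$ be the trace and Frobenius norms. As $Y$ has three rows, eq.~(\ref{Pi}) gives
\be
\|\Gamma_+\Pi^\perp\|_1\le\kappa\,\|Y\|_F\,\|Y\Pi^\perp\|_F\le4\sqrt3\,t\,\Gamma_0\le7t\,\Gamma_0 .
\ee
The same bound holds for $\|\Gamma_-\Pi\|_1=\|\Gamma_+\Pi^*\|_1$, because $\Pi^*=\Pi^\perp\Pi^*$. It follows also that $\|[\Pi,H]\|_1\le4nt\Mx+28|\xi|t\Gamma_0$. Inserting these bounds and $\|\rho-\frac12\|\le\frac12$ in eq.~(\ref{balance}), we obtain
\be\label{Pbound}
P_{\rm LNV}\le\left[14(1+|\xi|)+2n\,\frac{\Mx}{\Gamma_0}\right]\left(\frac{\sigma_1^2}{\sigma_k^2}\,\delta\right)^{1/(n-2k+1)} .
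\ee
This holds for any pattern of splittings and lifetimes. For $\sigma_k\sim\sigma_1$, unsuppressed LNV thus requires
\be\label{threshold}
\delta\ \gtrsim\ (\Gamma_0/\Mx)^{\,n-2k+1},
\ee
up to a factor which depends on $n$.

Our models reach this threshold. For the chain (\ref{chain}) with $\xi=0$, eq.~(\ref{lyap}) is solved in Appendix \ref{app:chain}, with the result
\be\label{R}
R_{\ell\ell}=\frac{\Delta^2}{\Delta^2+2\Gamma_0^2},\qquad \Delta=2\epsilon M_0 .
\ee
For $n=2$ this is the known formula for a pseudo-Dirac pair with splitting $\Delta$ \cite{AHN}. Here it holds for every $n$. At fixed $\epsilon$, each additional singlet lowers the neutrino mass by a factor $\epsilon$ and leaves $R_{\ell\ell}$ unchanged. One has $R_{\ell\ell}=1/3$ at $\delta\simeq(\Gamma_0/2M_0)^{n-1}$. The $k-1$ Dirac pairs added in section \ref{sec:breaking} only dilute $P_{\rm LNV}$ by a factor $k$. The exponent in eq.~(\ref{threshold}) is therefore optimal as well.

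The effect does not rely on equal coefficients or on $\xi=0$. In the generic model (\ref{texture}) all gaps are of order $\epsilon M_0$. At fixed $n$ and $\xi$, the off-diagonal entries of eq.~(\ref{lyap}) give $\rho_{\alpha\beta}={\cal O}(\Gamma_0/\epsilon M_0)$ for $\alpha\ne\beta$. The diagonal entries, together with $(\Gamma_+)_{\alpha\alpha}=(\Gamma_-)_{\alpha\alpha}$, then give $P_{\rm LNV}=\frac12+{\cal O}(\Gamma_0/\epsilon M_0)$.

Table \ref{tab} evaluates eqs.~(\ref{mchain}) and (\ref{R}) at two electroweak natural points. With a Yukawa coupling of one, eight singlets give the atmospheric mass scale for a breaking of $2.6\%$, and LNV is close to maximal. With a coupling of $0.1$, four singlets are enough for nearly maximal LNV.

\begin{table}[ht]
\begin{tabular}{c|cc|cc}
\hline\hline
 & \multicolumn{2}{c|}{~$|y|=1$, $M_0=5$ TeV~} & \multicolumn{2}{c}{~$|y|=0.1$, $M_0=1$ TeV~}\\
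~$n$~ & $\epsilon$ & $R_{\ell\ell}$ & $\epsilon$ & $R_{\ell\ell}$\\
\hline
2 & ~$8\times10^{-12}$~ & ~$3\times10^{-19}$~ & ~$2\times10^{-10}$~ & ~$1\times10^{-12}$~\\
3 & $3\times10^{-6}$ & $4\times10^{-8}$ & $1\times10^{-5}$ & $8\times10^{-3}$\\
4 & $2\times10^{-4}$ & $2\times10^{-4}$ & $5\times10^{-4}$ & $0.94$\\
6 & $6\times10^{-3}$ & $0.16$ & $0.011$ & $1.00$\\
8 & $0.026$ & $0.77$ & $0.040$ & $1.00$\\
\hline\hline
\end{tabular}
\caption{The breaking parameter which gives $m_\nu=0.05$ eV in eq.~(\ref{mchain}), and the resulting ratio (\ref{R}) with $\Gamma_0=|y|^2M_0/16\pi$.}
\label{tab}
\end{table}

\section{Summary and Discussion}
\label{sec:summary}
An electroweak natural seesaw with large Yukawa couplings needs a cancellation with accuracy $\delta\sim10^{-11}$. We have shown that this places the theory within a distance of order $\delta^{1/(n-2k+1)}$ of lepton number conservation, and that no better exponent holds in general. The picture of pseudo-Dirac pairs and decoupled singlets is very accurate when $n$ is close to $2k$, but its accuracy decreases quickly as nearly degenerate singlets are added. The extreme case is realized by a cyclic residual symmetry, which we have embedded in a finite flavour group for $n=3$ and for all even $n$. The same exponent determines when LNV in singlet decays can be unsuppressed. Same sign dileptons from TeV scale singlets with large mixing would therefore not imply a tuned neutrino mass. They could instead point to a band of several singlets.

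Equation (\ref{main}) is an exact statement about the Lagrangian, while its applications have some limitations. The constant $K$ in eq.~(\ref{equiv}) has not been computed and may be large, although $\delta\simeq m_\nu/m_0$ holds directly in the solvable model. Equation (\ref{Pbound}) assumes coherent evolution and does not include the damping effects studied in \cite{AHO}. It fixes the scaling of the threshold, but far below the threshold it can overestimate the rate, as eq.~(\ref{R}) shows. Finally, we have broken the flavour symmetry explicitly. A dynamical origin of this breaking and the production rates at specific colliders remain to be studied.

\appendix
\section{The parameter $\delta$ and the one-loop neutrino mass}
\label{app:loop}
At order $Y^2$, the sum of the tree level and one-loop masses is \cite{Pilaftsis,GL}
\be
M_\nu(s)=-v^2\sum_\alpha F(sM_\alpha)\,Y_\alpha Y_\alpha^T,
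\ee
where
\be
F(x)=\frac1x+c\,x\left[\frac{3m_Z^2\ln(x^2/m_Z^2)}{x^2-m_Z^2}+\frac{m_h^2\ln(x^2/m_h^2)}{x^2-m_h^2}\right].
\ee
The constant $c$ is of order $1/(16\pi^2v^2)$, and we use only $c\ne0$. The function $F$ is real analytic for $x>0$. Let all the masses lie in a fixed compact interval $I\subset(0,\infty)$.

For any smooth $f$, Newton's interpolation formula gives
\be\label{newton}
\sum_\alpha f(M_\alpha)\,Y_\alpha Y_\alpha^T=\sum_{l=0}^{n-1}f[M_1,\dots,M_{l+1}]\,B_l,\qquad B_l=Y\prod_{\beta=1}^l(M-M_\beta)\,Y^T .
\ee
The divided differences are continuous in the masses, including at points where masses coincide. The $B_l$ are related to $C_0,\dots,C_{n-1}$ by a triangular matrix with unit diagonal and entries polynomial in the masses. Hence $\max_l\|B_l\|$ is bounded above and below by constant multiples of $\delta\sigma_1^2$, uniformly on $I^n$. Taking $f(x)=F(sx)$ proves the upper bound in eq.~(\ref{equiv}).

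For the lower bound, let $b\in\mathbb C^n$ and define $\Lambda(f)=\sum_lb_l\,f[M_1,\dots,M_{l+1}]$. This is a finite combination of values and derivatives of $f$ at the masses. We claim that $\Lambda(F(s\,\cdot))$ cannot vanish for all $s\in[1,2]$ unless $b=0$. If it vanishes there, then by analyticity it vanishes for all $s>0$. For $x>m_h$ we have the convergent expansion
\be
F(x)=\sum_{j\ge0}(p_j\ln x+q_j)\,x^{-2j-1},\qquad p_j=2c\,(3m_Z^{2j+2}+m_h^{2j+2})\ne0 .
\ee
At large $s$, the coefficient of $s^{-2j-1}\ln s$ in $\Lambda(F(s\,\cdot))$ is $p_j\Lambda(x^{-2j-1})$. So $\Lambda$ annihilates $x^{-1}P(x^{-2})$ for every polynomial $P$. By Hermite interpolation, such functions can match any finite set of values and derivatives at positive points. Therefore $\Lambda=0$. Evaluating $\Lambda$ on $\prod_{\beta\le l}(x-M_\beta)$ gives $b_l=0$, which proves the claim.

It follows that $\max_{1\le s\le2}|\Lambda(F(s\,\cdot))|$ is a continuous and positive function on the compact set $I^n\times\{|b|=1\}$. It has a positive minimum. We apply this with $b_l=(B_l)_{ij}$ to each entry of eq.~(\ref{newton}) and obtain the lower bound in eq.~(\ref{equiv}).

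\section{The dilepton ratio in the solvable model}
\label{app:chain}
We return to the basis $|a\rangle$ by conjugating with $U$. Since $U^*=\Omega U$, we have for $\xi=0$
\be
H=M_0+J(T+T^T),\qquad \Gamma_+=\Gamma_0|1\rangle\langle1|,\qquad \Gamma_-=\Gamma_0|n\rangle\langle n|,
\ee
with $J=\epsilon M_0$. Thus $P_{\rm LNV}=\rho_{nn}$. No eigenvector of $H$ vanishes on the first site, so all eigenvalues of $iH+\Gamma/2$ have positive real part and eq.~(\ref{lyap}) has a unique solution. The same equation describes an XX spin chain driven at its ends, whose current is known to be independent of its length \cite{KP}. We solve it directly. Define
\be
Z=|1\rangle\langle1|-|n\rangle\langle n|,\qquad W=|1\rangle\langle2|-|2\rangle\langle1|+|n-1\rangle\langle n|-|n\rangle\langle n-1| .
\ee
These matrices satisfy
\be
[T+T^T,\,T-T^T]=-2Z,\qquad [T+T^T,\,Z]=-W,\qquad \{\Gamma,\,T-T^T\}=\Gamma_0W .
\ee
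With $\rho=\frac12+\beta_1Z+i\beta_2(T-T^T)$, eq.~(\ref{lyap}) becomes
\be
\left(2J\beta_2+\Gamma_0\beta_1-\tfrac12\Gamma_0\right)Z+i\left(\tfrac12\Gamma_0\beta_2-J\beta_1\right)W=0 .
\ee
It is solved by $\beta_2=2J\beta_1/\Gamma_0$ and $\beta_1=\Gamma_0^2/(8J^2+2\Gamma_0^2)$. Hence
\be
P_{\rm LNV}=\frac12-\beta_1=\frac{2J^2}{4J^2+\Gamma_0^2},
\ee
which gives eq.~(\ref{R}).

\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys. Lett. B {\bf 67}, 421 (1977); T.~Yanagida, Conf. Proc. C {\bf 7902131}, 95 (1979); M.~Gell-Mann, P.~Ramond and R.~Slansky, Conf. Proc. C {\bf 790927}, 315 (1979); R.~N.~Mohapatra and G.~Senjanovi\'c, Phys. Rev. Lett. {\bf 44}, 912 (1980).
\bibitem{Vissani} F.~Vissani, Phys. Rev. D {\bf 57}, 7027 (1998), hep-ph/9709409.
\bibitem{Clarke} J.~D.~Clarke, R.~Foot and R.~R.~Volkas, Phys. Rev. D {\bf 91}, 073009 (2015), arXiv:1502.01352.
\bibitem{KS} J.~Kersten and A.~Yu.~Smirnov, Phys. Rev. D {\bf 76}, 073005 (2007), arXiv:0705.3221.
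\bibitem{CP} P.~Chattopadhyay and K.~M.~Patel, arXiv:1703.09541.
\bibitem{MPW} K.~Moffat, S.~Pascoli and C.~Weiland, arXiv:1712.07611.
\bibitem{IMP} A.~Ibarra, E.~Molinaro and S.~T.~Petcov, JHEP {\bf 09}, 108 (2010), arXiv:1007.2378.
\bibitem{DKK} M.~Drewes, J.~Klari\'c and P.~Klose, JHEP {\bf 11}, 032 (2019), arXiv:1907.13034.
\bibitem{FMN} E.~Fern\'andez-Mart\'inez, X.~Marcano and D.~Naredo-Tuero, arXiv:2209.04461.
\bibitem{AHO} S.~Antusch, J.~Hajer and B.~M.~S.~Oliveira, arXiv:2606.25982.
\bibitem{OP} T.~Okawa and S.~T.~Petcov, arXiv:2610.21886.
\bibitem{XZ} Z.-z.~Xing and S.~Zhou, Phys. Lett. B {\bf 679}, 249 (2009), arXiv:0906.1757.
\bibitem{HTT} T.~Hambye, D.~Teresi and M.~H.~G.~Tytgat, arXiv:1612.06411.
\bibitem{PS} S.~C.~Park and C.~S.~Shin, arXiv:1707.07364.
\bibitem{HIRS} T.~Han, A.~Ibarra, S.~Roy and M.~Sabov\'a, arXiv:2608.10062.
\bibitem{DP} P.~S.~B.~Dev and A.~Pilaftsis, Phys. Rev. D {\bf 86}, 113001 (2012), arXiv:1209.4051.
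\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013).
\bibitem{PU} A.~Pilaftsis and T.~E.~J.~Underwood, Phys. Rev. D {\bf 72}, 113001 (2005), hep-ph/0506107.
\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl. Phys. B {\bf 147}, 277 (1979).
\bibitem{AHN} G.~Anamiati, M.~Hirsch and E.~Nardi, JHEP {\bf 10}, 010 (2016), arXiv:1607.05641.
\bibitem{Pilaftsis} A.~Pilaftsis, Z. Phys. C {\bf 55}, 275 (1992), hep-ph/9901206.
\bibitem{GL} W.~Grimus and L.~Lavoura, Phys. Lett. B {\bf 546}, 86 (2002), hep-ph/0207229.
\bibitem{KP} D.~Karevski and T.~Platini, Phys. Rev. Lett. {\bf 102}, 207207 (2009).
\end{thebibliography}
\end{document}
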